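\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\oE}{\overline{\mathcal{E}}}
\newcommand{\oX}{\overline{X}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\EDD}{\mathrm{EDD}}
\newcommand{\DL}{\mathrm{DL}}

\title{Galois groups of Euclidean distance optimization via monodromy at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

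\begin{document}

\begin{abstract}
We determine the Galois group of the nearest point problem for the standard Euclidean distance, under an explicit transversality condition and with no further genericity. The group is the full symmetric group for every real hypersurface that attains the generic Euclidean Distance (ED) degree. The same holds for every real complete intersection that is transversal at infinity, with the possible exception of finitely many multidegrees in each dimension. As an application, we give a criterion for the irreducibility of multiple ED data loci and we compute their dimensions.
\end{abstract}

\maketitle

\section{Introduction}

Finding the point of an algebraic variety $X$ that is nearest to a data point $u$ is a basic task in optimization. The squared distance from a general $u$ has a fixed number $D=\EDD(X)$ of complex critical points on $X$, called the {\em Euclidean Distance (ED) degree} of $X$ \cite{DHOST}. It is the standard measure of the algebraic complexity of the problem.

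A degree, however, does not say whether a problem splits into smaller ones. As $u$ moves along loops, the critical points are permuted by a transitive group $G_X\subset\Sym_D$, the {\em ED Galois group} of $X$. It is the Galois group of the critical equations over $\C(u_1,\ldots,u_N)$, and it decides, for instance, whether the nearest point can be expressed by radicals. The Eckart--Young theorem shows that $G_X$ can be very small compared with $\Sym_D$. Duff \cite{Duff} introduced the Galois width to measure this gap. Duff and Lee \cite{DuffLee} record the expectation that most nearest point problems have full symmetric monodromy.

\begin{example}
A torus of revolution in $\mathbb{R}^3$ has ED degree $4$. The plane through $u$ and the axis meets it in two circles, and each circle carries two critical points. Hence $G_X$ is imprimitive. The Fermat cubic $x_1^3+\cdots+x_N^3=1$ is also far from generic. Its ED degree is $3(2^N-1)$, and we will see that its ED Galois group is the full symmetric group for all $N\ge2$. The difference is visible at infinity, where the torus is singular.\hfill$\diamondsuit$
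\end{example}

A second motivation comes from conditional optimization. For a subvariety $Z\subset X$, Di Rocco, Gustafsson and Sodomaco \cite{DGS} study the {\em ED data locus} $\DL_{X|Z}$ of data points with a critical point on $Z$, and the {\em multiple ED data loci} $\DL_{X|Z}^{>s}$ of data points with more than $s$ of them. They leave the irreducibility of the latter open. This is a question about tuples of critical points, and therefore about multiple transitivity of $G_X$.

The usual way to prove that a Galois group is symmetric, going back to Harris \cite{Harris}, is to move the parameters until two solutions collide. Here $X$ and the metric are fixed, and only $u$ moves. Equivalently, one projects the hypersurface of spheres tangent to $X$ from one prescribed point. The results of \cite{PS,CCM} say that most centers of projection give the symmetric group, but they do not decide this for a given center. We work instead under the following explicit condition of Catanese and Trifogli \cite{CT}.

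Let $\langle\,,\rangle$ be the standard bilinear form on $\C^N$ and let $q(x)=\langle x,x\rangle$. Let $H_\infty\subset\PP^N$ be the hyperplane at infinity, and let $Q\subset H_\infty$ be the isotropic quadric $q=0$.

\begin{definition}
A variety $X\subset\C^N$ is {\em orthogonally general} if its closure $\oX\subset\PP^N$ is smooth, $\oX$ meets $H_\infty$ transversally, and $X_\infty\coloneqq\oX\cap H_\infty$ meets $Q$ transversally in $H_\infty$.
\end{definition}

Throughout the paper $N\ge 2$, and a {\em real} variety is one that is defined over $\mathbb{R}$ and has a real point. An irreducible hypersurface of degree $d\ge2$ is orthogonally general exactly when its ED degree takes the generic value $d\sum_{i=0}^{N-1}(d-1)^i$, see Remark \ref{rmk: maximal}.

In Section \ref{sec: preliminaries}, we recall the compactified ED correspondence. In Section \ref{sec: infinity}, we show that $G_X$ contains transpositions, which arise near the dual variety of $X_\infty$. They partition the critical points into $k$ blocks. In Section \ref{sec: blocks}, we prove that if $k>1$, then there are data points with a whole block of critical points on one hyperplane. This bounds $k$ from below and leads to our main result.

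\begin{theorem}\label{thm: hypersurfaces}
Let $X\subset\C^N$ be a real, orthogonally general hypersurface of degree $d\ge2$. Then $G_X=\Sym_D$, where $D=d\sum_{i=0}^{N-1}(d-1)^i$.
\end{theorem}

In particular, among these hypersurfaces only plane conics have a nearest point problem that is solvable by radicals. In Section \ref{sec: complete intersections}, we bound $k$ from above and treat higher codimension.

\begin{theorem}\label{thm: complete intersections}
Let $X\subset\C^N$ be a real, orthogonally general variety of dimension $n\ge1$. Assume that $\oX$ is a complete intersection of hypersurfaces of degrees $d_1,\ldots,d_c\ge2$, and let $D=\EDD(X)$. Then $G_X$ contains $(\Sym_{D/k})^k$ for some divisor $k$ of $D$ with $k\le(2n-1)^N$. Moreover, $G_X=\Sym_D$ in each of the following cases:
\begin{enumerate}
\item $4(n-1)\left(\frac1{d_1}+\cdots+\frac1{d_c}\right)<1$; this includes all curves.
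\item $\max_id_i>(2n-1)^N$.
\end{enumerate}
\end{theorem}

For each $N$, this leaves finitely many multidegrees, all with $c\ge2$ and $n\ge2$. We do not settle them, and we know of no exception among them. We do not treat cones, or varieties that are not complete intersections.

Finally, in Section \ref{sec: multiple}, we return to the question of \cite{DGS}. We write $\DL_{X|Z}^{>s}$ for the Zariski closure of the set of data points with at least $s+1$ distinct critical points on $Z$. If $G_X=\Sym_D$ and $x_1,\ldots,x_j$ are distinct critical points for a general $u$, then the number $\tau_j\coloneqq\dim(T_{x_1}X+\cdots+T_{x_j}X)$ depends only on $j$.

\begin{theorem}\label{thm: data loci}
Let $X$ be as in Theorem \ref{thm: complete intersections}, and assume that $G_X=\Sym_D$. Let $Z$ be the intersection of $X$ with $r$ general hypersurfaces, where $1\le r<n$.
\begin{enumerate}
\item As a data point moves in $\DL_{X|Z}$ together with a critical point on $Z$, the other critical points have monodromy group $\Sym_{D-1}$.
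\item Let $1\le s<D$, and assume that the $r$ hypersurfaces have degrees at least $2s+1$. If $(s+1)r<\tau_{s+1}$, then $\DL_{X|Z}^{>s}$ is irreducible of codimension $(s+1)r$. If $(s+1)r=\tau_{s+1}$, it is a finite union of affine subspaces. If $(s+1)r>\tau_{s+1}$, it is empty.
\item If $X$ is a hypersurface, then $\tau_j=N$ for all $2\le j\le D$.
\end{enumerate}
\end{theorem}

\section{Preliminaries on the compactified ED correspondence}\label{sec: preliminaries}

From now on, $X$ is as in Theorem \ref{thm: complete intersections}. Thus $N=n+c$ and $\deg(X)=d_1\cdots d_c$. We denote by $N_xX$ the orthogonal complement of $T_xX$ in $\C^N$. The {\em ED correspondence} is the smooth variety
\[
\sE_X=\{(x,u)\in X\times\C^N\mid u-x\in N_xX\}\,,
\]
and $G_X$ is the monodromy group of its projection to the second factor. We compactify it as in \cite{CT}.

Let $F_1,\ldots,F_c\in\C[x_0,\ldots,x_N]$ be the equations of $\oX$, with $H_\infty=\{x_0=0\}$. Define $y_i(x)\coloneqq(0,\partial_1F_i(x),\ldots,\partial_NF_i(x))$.

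\begin{lemma}\label{lem: independent}
For every $x\in\oX$, the vectors $x,y_1(x),\ldots,y_c(x)$ are linearly independent.
\end{lemma}
\begin{proof}
A nontrivial relation $\sum s_iy_i=0$ gives $\sum s_i\,dF_i=\lambda\,dx_0$. If $\lambda=0$, then $\oX$ is singular at $x$. If $\lambda\ne0$, then $x_0=0$ by Euler's identity, and $H_\infty$ is tangent to $\oX$. A relation $x=\sum s_iy_i$ gives $x_0=0$, and then $q(x)=0$ by Euler's identity. It also says that $Q$ is tangent to $X_\infty$ at $x$. All three cases are excluded.
\end{proof}

Let $p\colon\oE\to\oX$ be the bundle of lines in $\sO(-1)\oplus\bigoplus_i\sO(1-d_i)$. By Lemma \ref{lem: independent}, there is a morphism
\[
\pi\colon\oE\to\PP^N\,,\quad (x,[a:s_1:\cdots:s_c])\mapsto\Big[ax+\sum_i s_iy_i(x)\Big]\,.
\]
The class $H\coloneqq\pi^*\sO(1)$ is the tautological class. It is ample because $d_i\ge2$, so $\pi$ is finite. We write $h$ for the hyperplane class of $\oX$ and for its pullback by $p$, and $\ell$ for the class of a line in a fiber of $p$. Such lines cover $\oE$, so every effective divisor has nonnegative degree on $\ell$.

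We use three smooth subvarieties of $\oE$:
\[
A\coloneqq p^{-1}(X_\infty)\,,\quad B\coloneqq\{a=0\}\,,\quad S\coloneqq\{s_1=\cdots=s_c=0\}\,.
\]
The divisors $A$ and $B$ meet transversally, and $B$ is irreducible. Furthermore,
\begin{equation}\label{eq: infinity}
\pi^*H_\infty=A+B\quad\text{and}\quad\oE\setminus(A\cup B)=\sE_X\,.
\end{equation}
The section $S$ is mapped isomorphically onto $\oX$ by $\pi$. At the point $(x,x)\in S\cap\sE_X$, the differential of $\pi$ is the sum map $T_xX\oplus N_xX\to\C^N$. Since $X$ is real, $q$ is nondegenerate on $T_xX$ for general $x$. Hence $\pi$ is \'etale at a general point of $S$. This nondegeneracy is the only consequence of reality that we use.

Let $\sigma_j$ be the complete homogeneous symmetric polynomial of degree $j$ in $1,d_1-1,\ldots,d_c-1$, with $\sigma_{-1}=0$. Then $p_*H^{c+j}=\sigma_jh^j$, and therefore
\[
D=H^N=\deg(X)\,\sigma_n\,,\quad D_\infty\coloneqq H^{N-1}\cdot h=\deg(X)\,\sigma_{n-1}\,.
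\]
Since $\sigma_n>(d_i-1)\sigma_{n-1}$ for every $i$, we have
\begin{equation}\label{eq: ratio}
D/D_\infty>\max_id_i-1\,.
\end{equation}
The ramification divisor $R$ of $\pi$ has class $K_{\oE}+(N+1)H$, so
\begin{equation}\label{eq: degree R}
R\cdot\ell=-(c+1)+(N+1)=n\,.
\end{equation}

\begin{lemma}\label{lem: hyperplane}
For every hyperplane $\Pi\subset\PP^N$ and every $u\in\PP^N$, the scheme $\pi^{-1}(u)\cap p^{-1}(\oX\cap\Pi)$ has length at most $D_\infty$.
\end{lemma}
\begin{proof}
The variety $\oX$ spans $\PP^N$. Hence $\Delta\coloneqq p^{-1}(\oX\cap\Pi)$ is a Cartier divisor of class $h$ in the smooth variety $\oE$, and it is Cohen--Macaulay. Compose $\pi|_\Delta$ with the projection from a point outside $\pi(\Delta)$. This gives a finite, hence flat, morphism $\Delta\to\PP^{N-1}$ of degree $H^{N-1}\cdot h=D_\infty$. Our scheme is contained in one of its fibers.
\end{proof}

We will often use the following standard fact. Over a general point of a prime divisor, a finite morphism of normal varieties has the form $(t,z)\mapsto(t^\mu,z)$ in suitable local coordinates. We call $\mu$ the {\em index} of the point upstairs.

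\begin{remark}\label{rmk: maximal}
For any irreducible hypersurface of degree $d\ge2$, the formula for $\pi$ defines a rational map of degree $\EDD(X)$, given by sections of the ample class $H$. It has no base points if and only if $X$ is orthogonally general. Suppose that it has some, and let $E$ be the exceptional divisor of the blow-up of the base scheme. Then
\[
H^N-\EDD(X)=\sum_{i=0}^{N-1}H^i\,(H-E)^{N-1-i}E\,.
\]
All terms are nonnegative, and the term in which $i$ is the dimension of the base locus is positive. So $X$ is orthogonally general if and only if $\EDD(X)=H^N=d\sum_{i=0}^{N-1}(d-1)^i$.
\end{remark}

\section{Monodromy at infinity}\label{sec: infinity}

When $u$ tends to infinity, some critical points escape to $X_\infty$ and the others converge to critical points of a linear function. These two kinds correspond to $A$ and $B$. We show that they are exchanged by transpositions near $A\cap B$.

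\begin{proposition}\label{prop: transposition}
Let $e$ be a general point of any component of $A\cap B$. Let $\mathbb{B}$ be a small ball around $v\coloneqq\pi(e)$, and let $U$ be the connected component of $\pi^{-1}(\mathbb{B})$ that contains $e$. Then
\begin{enumerate}
\item $U\to\mathbb{B}$ has at least two sheets, and $G_X$ contains the transposition of any two of them.
\item $R$ is smooth at $e$, and the component $R_1$ of $R$ through $e$ satisfies $R_1\cdot\ell\ge1$.
\end{enumerate}
\end{proposition}
\begin{proof}
We proceed in three steps.

{\em Step 1: local coordinates.} After identifying hyperplanes with points by means of $q$, the variety $A\cap B$ is the conormal variety of $X_\infty\subset H_\infty$. Its image $X_\infty^\vee\coloneqq\pi(A\cap B)$ is a hypersurface in $H_\infty$, because $\pi$ is finite. Write $e=(x,[0:s])$. As $e$ is general, the following properties hold:
\begin{itemize}
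\item $e$ is the only point of $A\cap B$ over $v$, and $A\cap B\to X_\infty^\vee$ is a local isomorphism at $e$;
\item the tangent hyperplane of $X_\infty^\vee$ at $v$ is $x^\perp$, and $q(x)\ne0$.
\end{itemize}
For $n\ge2$ we have used the Biduality Theorem \cite[Chapter 1]{GKZ}. For $n=1$, the variety $X_\infty^\vee$ is simply the union of the distinct hyperplanes $x^\perp$ with $x\in X_\infty$. The inequality $q(x)\neq0$ holds because no component of $X_\infty$ lies in $Q$.

Choose coordinates $(\theta,\eta,z)$ on $\PP^N$ centered at $v$, with $z\in\C^{N-2}$, such that $H_\infty=\{\theta=0\}$ and $X_\infty^\vee=\{\theta=\eta=0\}$. We use the same letters for their pullbacks. By \eqref{eq: infinity}, there are local equations $t$ of $A$ and $\xi$ of $B$ with $\theta=t\xi$. Then $(\xi,t,z)$ are coordinates at $e$.

The line $\ell_e\colon a\mapsto(x,[a:s])$ lies in $A$. Its image leaves $v$ with velocity $x$, which is transversal to $x^\perp$ because $q(x)\ne0$. Thus $d\eta$ is nonzero on $\ell_e$ at $e$. As $\eta$ vanishes on $A\cap B$, we get $\partial_\xi\eta(e)\ne0$. So $(\eta,t,z)$ are also coordinates at $e$.

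The function $\eta$ does not vanish identically on $B$, because $\pi$ is finite. Since $e$ is general, $B$ is therefore a graph $\eta=t^mf(t,z)$, where $m\ge1$ and $f$ is a unit. Hence, for some unit $g$, the map $\pi$ is given near $e$ by
\[
(\eta,t,z)\mapsto(\theta,\eta,z)\,,\quad\theta=g\cdot t\,(\eta-t^mf)\,.
\]
Its local degree is $m+1\ge2$.

{\em Step 2: the local branch divisor.} The equation of $R$ in $U$ is $\partial_t\theta=0$. On $A=\{t=0\}$ it restricts to $g\eta=0$. So $R$ is smooth at $e$ and meets $\ell_e$ there without containing it. This proves (2).

Solving $\partial_t\theta=0$ for $\eta$, we parametrize $R\cap U$ by $(t,z)$ and find
\begin{equation}\label{eq: cusp}
\eta=t^m\cdot(\text{unit})\,,\quad\theta=t^{m+1}\cdot(\text{unit})\,.
\end{equation}
Since $m$ and $m+1$ are coprime, $R\cap U$ maps generically injectively onto an irreducible hypersurface $\Sigma_1\subset\mathbb{B}$. The Jacobian vanishes to order one along $R\cap U$, so the index there is $2$. A small loop around $\Sigma_1$ thus acts on the sheets of $U$ as a single transposition. It also follows from \eqref{eq: cusp} that the tangent hyperplanes of $\Sigma_1$ converge to $T_vH_\infty$ as we approach $v$.

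{\em Step 3: the other sheets are fixed.} Suppose that $\Sigma_1$ is also the image of a component of $R$ through another point $e'\in\pi^{-1}(v)$. At the general points of that component, the image of $d\pi$ is the tangent hyperplane of $\Sigma_1$. In the limit, the image of $d\pi$ at $e'$ lies in $T_vH_\infty$. Then $\pi^*H_\infty=A+B$ is singular at $e'$. So $e'\in A\cap B$, which contradicts Step 1.

The small loops around $\Sigma_1$ therefore give transpositions in $G_X$. The loops around the other components of the branch locus in $\mathbb{B}$ fix all sheets of $U$. Since $U$ is connected, our transpositions generate a group that is transitive on the sheets of $U$. A transitive group generated by transpositions is the full symmetric group, and (1) follows.
\end{proof}

\section{Blocks of critical points and the case of hypersurfaces}\label{sec: blocks}

Call two points of a general fiber of $\pi$ {\em equivalent} if they are equal or if their transposition lies in $G_X$. This is a $G_X$-invariant equivalence relation. Since $G_X$ is transitive, it has $k$ classes of a common size $b=D/k$, which we call {\em blocks}. By Proposition \ref{prop: transposition} we have $b\ge2$. The group $G_X$ contains $(\Sym_b)^k$, and $G_X=\Sym_D$ if and only if $k=1$.

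The blocks correspond to an intermediate field, and hence to a factorization
\[
\pi\colon\oE\xrightarrow{\ \varphi\ }W\xrightarrow{\ \psi\ }\PP^N\,,
\]
where $W$ is normal and $\varphi,\psi$ are finite of degrees $b,k$. Being a finite image of a smooth variety, $W$ is $\mathbb{Q}$-factorial \cite[Lemma 5.16]{KM}. Let $H_W\coloneqq\psi^*\sO(1)$, and set $\deg(M')\coloneqq M'\cdot H_W^{N-1}$ for a Weil divisor $M'$ on $W$. Let $R_\psi$ be the ramification divisor of $\psi$, and define
\[
R_2\coloneqq\varphi^*R_\psi\,,\quad\beta\coloneqq R_2\cdot\ell\,.
\]
The divisors $R_2$ and $R-R_2$ are both effective.

\begin{lemma}\label{lem: glued}
The divisor $\psi^*H_\infty$ is reduced and irreducible, and $0\le\beta\le n-1$.
\end{lemma}
\begin{proof}
Let $e$ and $U$ be as in Proposition \ref{prop: transposition}. The sheets of $U$ lie in one block, and $\varphi(U)$ is a neighborhood of $\varphi(e)$. So $\psi$ has local degree one at $\varphi(e)$, and it is a local isomorphism there. Consequently, the component of $A$ through $e$ has the same image in $W$ as $B$. This applies to every component of $A$, so $\psi^{-1}(H_\infty)=\varphi(B)$ is irreducible. The divisor $\psi^*H_\infty$ is reduced because $\pi^*H_\infty$ is.

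It also follows that $R_1$ is not a component of $R_2$. So $R-R_2-R_1$ is effective, and $\beta\le R\cdot\ell-R_1\cdot\ell\le n-1$ by \eqref{eq: degree R}.
\end{proof}

Because $A$ and $B$ are glued in $W$, all divisors that come from $W$ behave numerically like multiples of $H$.

\begin{proposition}\label{prop: numerical}
Let $M'$ be a Weil divisor on $W$, and let $M=\varphi^*M'$. Then
\[
M\cdot\ell=\frac{\deg(M')}{k}\quad\text{and}\quad M|_S\cdot h^{n-1}=(M\cdot\ell)\deg(X)\,.
\]
\end{proposition}
\begin{proof}
Set $\gamma=\deg(M')/k$. By Lemma \ref{lem: glued}, the cycle $\varphi_*A$ is a multiple of $\psi^*H_\infty$. Comparing degrees gives $\varphi_*A=(D_\infty/k)\,\psi^*H_\infty$. Since $A$ has class $h$, the projection formula yields
\[
M\cdot H^{N-1}=b\deg(M')=\gamma D\,,\quad M\cdot h\cdot H^{N-2}=\gamma D_\infty\,.
\]
So $M-\gamma H$ is orthogonal to $H^{N-1}$ and to $h\cdot H^{N-2}$. Write $M-\gamma H=\gamma'H+p^*L$ with $\gamma'\in\mathbb{Q}$ and $L\in\mathrm{Pic}(\oX)$, and put $\lambda=(L\cdot h^{n-1})/\deg(X)$. The two orthogonality relations read
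\[
\gamma'\sigma_n+\lambda\,\sigma_{n-1}=0\,,\quad\gamma'\sigma_{n-1}+\lambda\,\sigma_{n-2}=0\,.
\]
By the Jacobi--Trudi identity, $\sigma_{n-1}^2-\sigma_n\sigma_{n-2}$ is the Schur polynomial of shape $(n-1,n-1)$, evaluated at $c+1\ge2$ positive numbers. So it is positive, and $\gamma'=\lambda=0$. Both claims follow, because $H\cdot\ell=1$ and $H|_S=h$.
\end{proof}

Next, we locate the degenerate critical points of a data point on the branch divisor.

\begin{lemma}\label{lem: tangent hyperplane}
Let $\Sigma\ne H_\infty$ be a component of the branch divisor of $\pi$, and let $u_0\in\Sigma$ be a general point. Let $\Pi=u_0+w^\perp$ be the tangent hyperplane of $\Sigma$ at $u_0$. Let $(x_0,u_0)\in\sE_X$ be a point of index $\mu\ge2$. Then
\begin{enumerate}
\item $x_0\in\Pi$.
\item If $q(w)\ne0$, then $\mu=2$.
\item If $q(w)=0$, then the length $\mu$ component of $\pi^{-1}(u_0)$ at this point is contained in $p^{-1}(X\cap\Pi)$ as a scheme.
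\end{enumerate}
\end{lemma}
\begin{proof}
Choose coordinates $(\rho,z)$ at $u_0$ and $(t,z)$ at $(x_0,u_0)$ with $\rho=t^\mu$. Then $\Sigma=\{\rho=0\}$, and we may take $w=\nabla\rho(u_0)$. On $\sE_X$ we have $\langle u-x,dx\rangle=0$. So the form $\langle u-x,du\rangle=\frac12\,d\,q(u-x)$ is closed. Write it as $P\,d\rho+\sum_lP_l\,dz_l$, that is,
\[
u-x=P\,\nabla\rho+\sum_lP_l\,\nabla z_l\,,
\]
where $P$ and $P_l$ are holomorphic functions of $(t,z)$. Closedness gives $\partial_tP_l=\mu t^{\mu-1}\partial_{z_l}P$.

Restrict to the curve $z=0$. There the functions $P_l$, $u$, $\nabla\rho$ and $\nabla z_l$ are all constant modulo $t^\mu$. Hence
\begin{equation}\label{eq: straight}
x(t)=x_0-\kappa(t)\,w+O(t^\mu)\,,\quad\kappa(t)\coloneqq P(t,0)-P(0,0)\,.
\end{equation}
The map $(x,u)$ is an immersion and $\partial_tu$ vanishes at $t=0$, so $\kappa'(0)\ne0$. Substituting \eqref{eq: straight} into $\langle u-x,\partial_tx\rangle=0$ and dividing by $\kappa'$, we obtain
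\[
\langle u_0-x_0,w\rangle+\kappa(t)\,q(w)=O(t^{\mu-1})\,.
\]
Setting $t=0$ proves (1). Since $\kappa$ vanishes to order exactly one, (2) follows. If $q(w)=0$, then \eqref{eq: straight} gives $\langle x(t)-u_0,w\rangle=O(t^\mu)$, which is (3).
\end{proof}

\begin{proposition}\label{prop: lower bound}
Either $k=1$ or $k\ge\max_id_i$.
\end{proposition}
\begin{proof}
Assume $k>1$. Since $\PP^N$ is simply connected, purity of the branch locus shows that $\psi$ is branched along some prime divisor $\Sigma$. By Lemma \ref{lem: glued}, $\Sigma\ne H_\infty$. Let $u_0$, $w$ and $\Pi$ be as in Lemma \ref{lem: tangent hyperplane}. Choose a point of $W$ over $u_0$ with index $\varepsilon\ge2$ for $\psi$. Its preimages in $\sE_X$ have indices $\nu_1,\ldots,\nu_j$ for $\varphi$, with $\sum\nu_i=b$. Their indices for $\pi$ are $\mu_i=\varepsilon\nu_i\ge2$.

If $q(w)\ne0$, then all $\mu_i$ equal $2$. So $j=b$, and we have $b$ distinct critical points on $\Pi$. If $q(w)=0$, these points contribute length $\sum\mu_i\ge b$ to $\pi^{-1}(u_0)\cap p^{-1}(X\cap\Pi)$. In both cases Lemma \ref{lem: hyperplane} gives $b\le D_\infty$. Hence $k=D/b>\max_id_i-1$ by \eqref{eq: ratio}.
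\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: hypersurfaces}]
Here $c=1$, and $S$ is a divisor with $S\cdot\ell=1$. Assume $k>1$, so that $k\ge d$ by Proposition \ref{prop: lower bound}.

The prime divisor $S'=\varphi(S)$ maps birationally onto $\oX$, so $\deg(S')=d$. Since $\pi$ is \'etale at a general point of $S$, we have $\varphi^*S'=S+M_1$, where $M_1$ is effective and does not contain $S$. Moreover $M_1\ne0$, because $S\to S'$ has degree one and $b\ge2$. Proposition \ref{prop: numerical} gives
\[
0\le M_1\cdot\ell=\frac dk-1\le0\,.
\]
So every component of $M_1$ has the form $p^{-1}(\Gamma)$ for a prime divisor $\Gamma\subset\oX$. Fix one. The finite map $\pi$ sends it onto $\oX$. In particular $\Gamma\not\subset X_\infty$, because $\pi(A)\subset H_\infty$. Thus the normal lines of $X$ at the points of $\Gamma$ lie in $X$, and they sweep out a dense subset of $X$.

Let $y(x)$ be the gradient of the affine equation of $X$. For $x\in\Gamma\cap X$, the line $x+\C y$ lies in $X$. So $y\in T_xX$, and $\langle y,y\rangle=0$ along $\Gamma$. A general point of $X$ has the form $x'=x+sy$ with $x\in\Gamma$. By generic smoothness, $T_{x'}X$ is spanned by $y$ and by the vectors $\dot x+s\dot y$ with $\dot x\in T_x\Gamma$. We have $\langle y,\dot x\rangle=0$ because $y$ is normal to $X$, and $\langle y,\dot y\rangle=0$ because $\langle y,y\rangle=0$ along $\Gamma$. Hence the nonzero vector $y\in T_{x'}X$ is orthogonal to $T_{x'}X$. So $q$ is degenerate on the general tangent space of $X$, which is impossible. We conclude that $k=1$.
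\end{proof}

\section{Complete intersections}\label{sec: complete intersections}

In higher codimension $S$ is no longer a divisor. To bound $k$ from above, we count the sections of $\nu H_W$ by their order of vanishing along $\varphi(S)$. Counting sections on the infinitesimal neighborhoods of a subvariety is a classical device, see \cite{Hartshorne}. The point here is that the poles which appear are controlled by $\beta$.

We set $\binom{\mu+n}{n}=0$ for integers $\mu<0$. For $\alpha\in\mathbb{N}^c$, we write $|\alpha|=\sum\alpha_i$ and $\alpha\cdot d=\sum\alpha_id_i$.

\begin{lemma}\label{lem: sections}
Let $L$ be a line bundle on $\oX$ with $L\cdot h^{n-1}=\mu\deg(X)$, where $\mu$ is an integer. Then $h^0(L)\le\deg(X)\binom{\mu+n}{n}$.
\end{lemma}
\begin{proof}
For $j>\mu$, the bundle $L(-j)$ has negative degree and no sections. So $h^0(L)$ is at most the sum of the numbers $h^0(L(-j)|_{X'})$ for $0\le j\le\mu$, where $X'$ is a general hyperplane section. If $n=1$, each of them equals $\deg(X)$. The general case follows by induction on $n$.
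\end{proof}

\begin{proposition}\label{prop: upper bound}
We have $k\le(2\beta+1)^N$. If $d_i>2\beta$ for all $i$, then
\[
k\le\prod_{i=1}^c\frac{d_i}{d_i-2\beta}\,.
\]
\end{proposition}
\begin{proof}
Let $\nu\geq1$, and let $f$ be a nonzero section of $\nu H_W$. Let $m$ be the order of vanishing of $\varphi^*f$ along $S$. On a general line in a fiber of $p$ that meets $S$, the section $\varphi^*f$ is nonzero of degree $\nu$. Hence $m\le\nu$.

Near a general point of $S$ the map $\pi$ is a local isomorphism, so we may expand $f$ in powers of $F_1,\ldots,F_c$. Its initial term is $\sum_{|\alpha|=m}f_\alpha F^\alpha$, where each $f_\alpha$ is a rational section of $\sO_{\oX}(\nu-\alpha\cdot d)$. We claim that the poles of $f_\alpha$ are bounded by $2m\,R_2|_S$. This restriction is defined, because $S\not\subset R$.

Fix any $x\in\oX$. Trivialize $\sO(1)$ near $x$, and complete $F_1,\ldots,F_c$ to a system of local coordinates on $\PP^N$. The coordinate vector fields lift to meromorphic vector fields on $W$, with poles only along $R_\psi$. At a general point of a component of $R_\psi$, the map $\psi$ has the form $\rho=t^\varepsilon$ with $\varepsilon\ge2$. There $R_\psi$ has multiplicity $\varepsilon-1$, and $\partial_\rho=\varepsilon^{-1}t^{1-\varepsilon}\partial_t$. Each differentiation thus raises the order of a pole by at most $\varepsilon\le2(\varepsilon-1)$. So the poles of $\partial^\alpha f$, the derivative with respect to $F_1,\ldots,F_c$, are bounded by $2mR_\psi$. The poles of its pullback to $\oE$ are then bounded by $2mR_2$. Since $\alpha!\,f_\alpha$ is the restriction of this pullback to $S$, the claim follows.

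Therefore $f_\alpha$ is a regular section of $\sO_{\oX}(\nu-\alpha\cdot d)\otimes\sO(2|\alpha|R_2)|_S$. By Proposition \ref{prop: numerical}, this line bundle has degree $(\nu-\alpha\cdot d+2\beta|\alpha|)\deg(X)$. Filtering $H^0(W,\nu H_W)$ by the order of vanishing and applying Lemma \ref{lem: sections}, we get
\begin{equation}\label{eq: count}
h^0(W,\nu H_W)\le\deg(X)\sum_{|\alpha|\le\nu}\binom{\nu-\alpha\cdot d+2\beta|\alpha|+n}{n}\,.
\end{equation}
The left-hand side is asymptotic to $k\,\nu^N/N!$, because $H_W$ is ample and $H_W^N=k$.

For positive integers $e_1,\ldots,e_c$, the sum $\sum_{\alpha\in\mathbb{N}^c}\binom{T-\alpha\cdot e+n}{n}$ is the coefficient of $z^T$ in $(1-z)^{-n-1}\prod_i(1-z^{e_i})^{-1}$. So it is asymptotic to $T^N/(N!\,e_1\cdots e_c)$. In \eqref{eq: count} we have $2\beta|\alpha|\le2\beta\nu$. Taking $T=(2\beta+1)\nu$ and $e_i=d_i$ gives the first bound. Taking $T=\nu$ and $e_i=d_i-2\beta$ gives the second.
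\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: complete intersections}]
We know that $G_X\supset(\Sym_{D/k})^k$. By Lemma \ref{lem: glued}, $\beta\le n-1$, so Proposition \ref{prop: upper bound} gives $k\le(2n-1)^N$.

In case (1) we have $\sum_i2\beta/d_i<1/2$. Hence $\prod_i(1-2\beta/d_i)>1/2$, and the second bound of Proposition \ref{prop: upper bound} gives $k<2$. In case (2) we have $k\le(2n-1)^N<\max_id_i$, so $k=1$ by Proposition \ref{prop: lower bound}.
\end{proof}

\section{Irreducibility of multiple ED data loci}\label{sec: multiple}

In this section we assume that $G_X=\Sym_D$. For $1\le j\le D$, define
\[
P_j\coloneqq\{(u,x_1,\ldots,x_j)\mid\text{$x_1,\ldots,x_j$ are distinct critical points for $u\in\C^N$}\}\,.
\]

\begin{lemma}\label{lem: tuples}
The variety $P_j$ is irreducible of dimension $N$, and its image in $X^j$ has dimension $\tau_j$. The sequence $\tau_j/j$ is nonincreasing.
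\end{lemma}
\begin{proof}
The map $\sE_X\to\C^N$ is a finite map between manifolds of the same dimension, so it is open. Distinct critical points therefore persist under small perturbations of $u$. Hence the part of $P_j$ over the complement of the branch locus is dense in $P_j$. This part is smooth, and it is connected because $G_X$ is $j$-transitive.

A nonempty fiber of $P_j\to X^j$ is the affine space $\bigcap_i(x_i+N_{x_i}X)$. Its codimension is $\dim(\sum_iT_{x_i}X)$, which proves the second claim. The dimension of a sum of subspaces is a submodular function of the set of summands, and here it depends only on their number. So $j\mapsto\tau_j$ is concave, with $\tau_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: data loci}]
$(1)$ The map $P_D\to\sE_X$ that remembers $(x_1,u)$ is a Galois cover with group $\Sym_{D-1}$ away from the preimage of the branch locus. The composite $P_D\to X$ is dominant and $r<n$. By Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jouanolou}, the preimage of $Z$ in $P_D$ is nonempty and irreducible. So the cover remains connected over $\{(x,u)\in\sE_X\mid x\in Z\}$, and its monodromy there is $\Sym_{D-1}$.

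$(2)$ Let $P=P_{s+1}$ and $\tau=\tau_{s+1}$. Let $\mathcal{F}$ be the vector space of $r$-tuples of polynomials with the given degree bounds. For $f\in\mathcal{F}$, let $P_f\subset P$ be the locus where $f$ vanishes at $x_1,\ldots,x_{s+1}$. Then $\DL_{X|Z}^{>s}$ is the closure of the image of $P_f$ under the quasi-finite map $P\to\C^N$. Since the degrees are at least $2s+1$, any $j\le2s+2$ distinct points impose $jr$ independent conditions on $\mathcal{F}$.

The image of $P$ in $X^{s+1}$ has dimension $\tau$. If $(s+1)r>\tau$, a general $f$ vanishes on none of its tuples. If $(s+1)r=\tau$, it vanishes on finitely many, and each of them contributes an affine subspace.

Now assume $(s+1)r<\tau$. By Lemma \ref{lem: tuples}, we have $jr<\tau_j$ for all $1\le j\le s+1$. Let $P^\circ\subset P$ be the dense open set on which any $j$ of the tangent spaces $T_{x_i}X$ span a space of dimension $\tau_j$. The incidence variety $I=\{(\mathbf{p},f)\in P^\circ\times\mathcal{F}\mid\mathbf{p}\in P_f\}$ is a vector bundle over $P^\circ$. So it is irreducible, of dimension $N+\dim\mathcal{F}-(s+1)r$. Consider
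\[
J\coloneqq\{(\mathbf{p},\mathbf{p}',f)\in P^\circ\times P^\circ\times\mathcal{F}\mid\mathbf{p},\mathbf{p}'\in P_f\}=I\times_{\mathcal{F}}I\,.
\]
Every component of $J$ has dimension at least $\delta\coloneqq2N+\dim\mathcal{F}-2(s+1)r$.

The locus in $J$ where $\mathbf{p}$ and $\mathbf{p}'$ have no critical point in common is a vector bundle over an open subset of $P^\circ\times P^\circ$. It is irreducible of dimension $\delta$. If they have exactly $j\ge1$ critical points in common, then for fixed $\mathbf{p}$ the data point of $\mathbf{p}'$ lies in a finite union of affine spaces of dimension $N-\tau_j$. This locus therefore has dimension at most
\[
2N-\tau_j+\dim\mathcal{F}-(2s+2-j)r=\delta-(\tau_j-jr)<\delta\,.
\]
Hence $J$ is irreducible of dimension $\delta$.

The fibers of the surjection $J\to I$ are fibers of $I\to\mathcal{F}$. So the general nonempty fiber of $I\to\mathcal{F}$ has dimension $\delta-\dim I=N-(s+1)r$, and this map is dominant. Its general fiber $P_f\cap P^\circ$ is irreducible, because its fiber square $J$ is irreducible.

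Finally, every component of $P_f$ has dimension at least $N-(s+1)r$, while $P_f\setminus P^\circ$ has smaller dimension for general $f$. Thus $P_f$ is irreducible of dimension $N-(s+1)r$, and so is $\DL_{X|Z}^{>s}$.

$(3)$ We have $\tau_1=N-1$. If $\tau_2=N-1$, then the normal lines at all $D$ critical points of a general $u$ are parallel, and hence equal. These $D$ points then lie on a hyperplane, and Lemma \ref{lem: hyperplane} gives $D\le D_\infty$. This contradicts \eqref{eq: ratio}. So $\tau_j=N$ for all $j\ge2$.
\end{proof}

\begin{example}
Let $X\subset\C^N$ be the Fermat cubic. At a point of $X_\infty$ where the gradient $(3x_i^2)$ is proportional to $(x_i)$, all nonzero coordinates would be equal, which is incompatible with $\sum x_i^3=0$. So $X$ is orthogonally general, and $G_X=\Sym_{3(2^N-1)}$ by Theorem \ref{thm: hypersurfaces}. Let $Z$ be the intersection of $X$ with a general hypersurface of degree at least $2N-3$. By Theorem \ref{thm: data loci}, the locus $\DL_{X|Z}^{>s}$ is irreducible of codimension $s+1$ for all $1\le s\le N-2$.\hfill$\diamondsuit$
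\end{example}

\end{document}
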